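\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\clc}{\overline{V_+}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}

\title{Asymptotic commutators, asymptotic vacuum\\ and Haag-Ruelle theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in every positive energy representation in four dimensions the
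(anti-)commutators of fields averaged over receding hyperboloids converge to
central elements, in norm on states of bounded energy. Only a power decay of
(anti-)commutators in spacelike directions is assumed. We apply this to
asymptotic particles in the absence of a vacuum vector, and remove the cluster
assumption from the nonlocal Haag-Ruelle theory.
\end{abstract}

\section{Introduction}\label{int}

A charged particle need not show up as a mass hyperboloid in the spectrum of
energy-momentum. Herdegen \cite{he14} proposed to look for its mass in the
energy-momentum transfer of fields instead. He considered fields whose
(anti-)commutators decay in spacelike directions with a power $\kappa>3$, and
averaged them over the hyperboloids $x^2=\la^2$. His basic result,
\cite[Theorem 2]{he14}, bounds the (anti-)commutators of these averages for
$\la\to\infty$ and shows that they vanish for disjoint velocity supports. Three
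questions are left open there. What is needed for the asymptotic fields to be
nonzero? Do they have a Fock structure when there is no vacuum? And, when there
is one, does the cluster property postulated for the Haag-Ruelle construction
follow from the decay of commutators? A cluster assumption is also retained in
the massless version of the theory \cite{du15}.

Here we replace the upper bound by an exact limit. For fields smeared in
spacetime, the asymptotic (anti-)commutator exists in norm on states of bounded
energy, and it is central. In a factor representation it is a number, given by
the two-point function of a vacuum state which the representation itself
determines. This gives a necessary condition for nonzero asymptotic fields, and
we also answer the other two questions.

The difficulty lies at zero energy-momentum transfer. The asymptotic commutator
is an average of an operator over a large region, and one has to exclude that a
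finite amount of energy changes such an average. The energy bounds of Buchholz
\cite{bu90}, extended to nonlocal fields in \cite{he14b}, control transfers away
from zero. For an average over a region of size $L$ they give a bound growing
like $L^{1/2}$, so they do not improve on the operator norm. To our knowledge,
earlier results on the behavior at zero all use further hypotheses. An
asymptotic vacuum was obtained by Buchholz and Fredenhagen \cite{bf82} for
massive particle representations, and by Buchholz and Wanzenberg \cite{bw92}
under a condition of timelike asymptotic abelianness. Dybalski \cite{dy08}
derived the uniqueness of the vacuum accessible with finite energy from a phase
space condition; see also \cite{dy10}. We prove that in four dimensions the
averages converge at the rate $L^{-1/28}$, uniformly on states of bounded energy,
with none of these hypotheses. This appears to be new also for strictly local
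observables.

Section \ref{asymp} contains this ergodic theorem and our main result,
Theorem~\ref{main}. In Section \ref{particle} we show that a nonzero asymptotic
field of mass $m$ requires a discrete hyperboloid of mass $m$ in the
representation of the asymptotic vacuum. We also obtain the Fock structure of
asymptotic fields without a vacuum vector.

Section \ref{hr} gives the Haag-Ruelle theory with no cluster assumption and with
a somewhat weaker spectral condition than in \cite{he14}. We do not remove the
spectral condition. For local theories such conditions are discussed in
\cite{dy05}, and an alternative hypothesis in \cite{due17}; see \cite{hpr26} for
a recent review.

Appendix \ref{small} proves the central estimate, by averaging over null planes.
In Appendix \ref{deccom} the cluster property postulated in \cite{he14} is
derived for smeared fields.

\section{Asymptotic relations}\label{asymp}

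Let $M$ be the four-dimensional Minkowski space, $V_+$ the open future cone, and
$H_+$ the future unit hyperboloid with the measure $d\mu(v)=d^3v/v^0$. We fix a
Minkowski basis, with time axis $e_0$ and Euclidean norm $|x|$, and a unit of
length. The translations $U(x)=e^{iP\cdot x}$ act in a Hilbert space $\Hc$, and
their spectral measure $E$ is supported in $\clc$. Neither a vacuum vector nor
Lorentz symmetry is assumed. The letter $\Delta$ always denotes a bounded Borel
set, and $\Hc_b$ is the union of the spaces $E(\Delta)\Hc$. Constants $c$ may
change from line to line, and $A^\sharp$ stands for $A$ or $A^*$.

For a bounded operator $A$ and a complex measure (or integrable function) $\nu$ we put
\[
 A(x)=U(x)AU(-x),\quad A(\nu)=\int A(x)\,d\nu(x),\quad
 \wh\nu(p)=\int e^{ip\cdot x}d\nu(x).
\]
The \emph{transfer} of $A$ is its Arveson spectrum, with the sign convention that
the transfer of $A(\nu)$ lies in $\supp\wh\nu$. An operator with transfer in $S$
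maps $E(\Delta)\Hc$ into $E(\ov{\Delta+S})\Hc$. Put
\[
 D(x)=\big(1+\max\{|\vec x|-|x^0|,0\}\big)^{-\kappa}.
\]
The following is Assumption 1 of \cite{he14}. The upper sign refers to fermions,
the lower one to bosons.

\begin{ass}\label{com}
$\K_\pm$ is a set of bounded operators, closed under adjoints, and for some
$\kappa>3$ any two of its elements satisfy
$\|[\Psi_1,\Psi_2(x)]_\pm\|\le cD(x)$.
\end{ass}

Lorentz transformations from a compact set change $D$ by a bounded factor. Also
\begin{equation}\label{shift}
 D(x+y)\le(1+2|y|)^\kappa D(x),
\end{equation}
so smearing with Schwartz functions preserves the assumption. Let $\K$ be the set
of fields $\Psi(\chi)$ with $\Psi\in\K_\pm$ and $\wh\chi\in C_c^\infty$. Only
such fields enter the asymptotic fields of \cite{he14}. Let $\A$ be the unital
$*$-algebra generated by $\K$. Its elements have compact transfer and are norm
continuous under translations.

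In the fermionic case, \emph{even} and \emph{odd} elements of $\A$ are the linear
combinations of products of an even or odd number of fields. In the bosonic case
all elements are called even. Expanding brackets of products one finds
$\|[C,A(x)]\|\le cD(x)$ for even $C$ and any $A\in\A$, and
$\|[A,A'(x)]_+\|\le cD(x)$ for odd $A,A'$.

We start from Buchholz's energy bounds \cite{bu90}. We include the proof, because
we need lightlike directions and a projected commutator.

\begin{lem}\label{energy}
Let $0\neq n\in\clc$ and $\Pi_t=E(\{p\mid p\cdot n\le t\})$. Let $A$ have transfer
in $\{p\cdot n\le-\delta\}$, $\delta>0$, and let $\En\geq0$. Then, for either sign:\\
(i) with $k=\|\Pi_\En[A,A^*]_\pm\Pi_\En\|$,
\[
 \|A\Pi_\En\|^2\le(\En/\delta)\,k,\qquad \|A^*\Pi_\En\|^2\le(1+\En/\delta)\,k;
\]
(ii) for a linear subspace $Y\subseteq M$ and a unit vector $\Phi\in\Pi_\En\Hc$,
\[
 \int_Y\|A(y)\Phi\|^2dy\le\frac{\En}{\delta}\int_Y\|[A,A^*(y)]_\pm\|\,dy .
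\]
\end{lem}
\begin{proof}
(i) The function $q(t)=\|A\Pi_t\|^2$ vanishes for $t<\delta$. For $t\le\En$ we
have $\|A^*\Pi_t\|^2\le q(t)+k$. Moreover $A\Pi_t=\Pi_{t-\delta}A\Pi_t$, so
$q(t)\le\|A^*\Pi_{t-\delta}\|^2\le q(t-\delta)+k$. Iteration gives the result.

(ii) For compact $K\subset Y$ define $\mathbf A:\Hc\to L^2(K,\Hc)$ by
$(\mathbf A\Phi)(y)=A(y)\Phi$, and put $q(t)=\|\mathbf A\Pi_t\|^2$. If
$\xi\in L^2(K,\Pi_t\Hc)$, then
\[
 \|\mathbf A^*\xi\|^2=\iint\big(\xi(y),[A(y),A(y')^*]_\pm\xi(y')\big)
 \mp\iint\big(A(y')\xi(y),A(y)\xi(y')\big).
\]
By Young's inequality the first term is at most $k\|\xi\|^2$, where now $k$ is
the integral on the right in (ii). By the Schwarz inequality the second is at
most $\iint\|A(y')\xi(y)\|^2\le q(t)\|\xi\|^2$. As before,
$q(t)\le q(t-\delta)+k$. Iterate, and let $K$ exhaust $Y$.
\end{proof}

Write $g_L(x)=L^{-4}g(x/L)$, and consider bounded operators $C$ with
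\begin{equation}\label{class}
 \|[C,C(x)]\|+\|[C,C^*(x)]\|\le cD(x).
\end{equation}
This class contains the even elements of $\A$, and every local observable. The
following estimate is proved in Appendix \ref{small}.

\begin{pr}\label{shell}
If $C$ satisfies \eqref{class} and $\wh g\in C_c^\infty(M\setminus\{0\})$, then
\[
 \|C(g_L)E(\Delta)\|\le c\,L^{-1/28},\qquad L\ge1 .
\]
\end{pr}

\begin{thm}\label{ergodic}
Let $C$ satisfy \eqref{class}, and let $\wh g\in C_c^\infty(M)$ be equal to $1$ near $0$.\\
(i) There is a bounded operator $\<C\>$, commuting with translations, such that
\[
 \|(C(g_L)-\<C\>)E(\Delta)\|\le c\,L^{-1/28},\qquad L=1,2,4,\ldots
\]
(ii) Let $C$ have compact transfer. If the complex measures $\nu_\la$ have
uniformly bounded total variation and
$I(\nu_\la):=\iint D(x-y)\,d|\nu_\la|(x)\,d|\nu_\la|(y)\to0$, then
\[
 \big\|\big(C(\nu_\la)-\nu_\la(M)\<C\>\big)E(\Delta)\big\|\to0 .
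\]
\end{thm}
\begin{proof}
(i) Apply Proposition \ref{shell} to $g-g_2$ and sum the geometric series. The
operators $C(g_L)$ are uniformly bounded, so their limit on $\Hc_b$ is bounded.
It is translation invariant because $\|C(g_L)(x)-C(g_L)\|\le c|x|/L$.

(ii) Fix a dyadic $L$. The transfer of $C-C(g_L)$ is compact and does not contain
$0$. By a partition of unity this operator is a finite sum of operators
$A=C(\phi)$, with $\phi$ Schwartz, such that $A$ or $A^*$ has transfer in a
half-space $\{p\cdot n\le-\delta\}$ with $n\in V_+$. Lemma \ref{energy}(i) gives
\[
 \|A(\nu_\la)E(\Delta)\|^2\le c\,\|[A(\nu_\la),A(\nu_\la)^*]\|\le c\,I(\nu_\la)\to0 .
\]
What remains is $(C(g_L)-\<C\>)(\nu_\la)E(\Delta)$. Its norm is at most
$cL^{-1/28}$, with $c$ independent of $\la$ and $L$. Let $L\to\infty$.
\end{proof}

Take for $\nu_\la$ the normalized Lebesgue measure on the ball $x^0=0$,
$|\vec x|\le\la$. Then $I(\nu_\la)\le c\la^{-3}$. For even $C$ we get
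$C(\nu_\la)\to\<C\>$ strongly, and $\|[C(\nu_\la),A]\|\to0$ for all $A\in\A$. For
odd $A$ we have $\|A(\nu_\la)\|^2\le\|[A(\nu_\la),A(\nu_\la)^*]_+\|\to0$. Hence
\begin{equation}\label{mean}
 \<A\>=\mathrm{s}\text{-}\!\lim_{\la\to\infty}A(\nu_\la)
\end{equation}
exists for every $A\in\A$. It lies in the center of $\A''$ and satisfies
$\|\<A\>\|\le\|A\|$.

We now come to the averages over hyperboloids introduced in \cite{he14},
\[
 \Psi[\la,f]=\Big(\frac{\la}{2\pi}\Big)^{3/2}\int\Psi(\la v)f(v)\,d\mu(v).
\]
By $v^\perp$ we denote the Euclidean $3$-space orthogonal to $v\in H_+$.

\begin{thm}\label{main}
Let Assumption \ref{com} hold. For $\Psi_1,\Psi_2\in\K$, $f_1,f_2\in C_c(H_+)$,
real $s_1,s_2$ and every bounded $\Delta$,
\[
 \lim_{\la\to\infty}\Big\|\Big(\big[\Psi_1[\la+s_1,f_1]^*,\Psi_2[\la+s_2,f_2]\big]_\pm
 -\Gamma(s_2-s_1)\Big)E(\Delta)\Big\|=0,
\]
where $\Gamma(s)$ is the translation invariant element of the center of $\A''$ given by
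\begin{equation}\label{Gamma}
 \Gamma(s)=\frac1{(2\pi)^3}\int d\mu(v)\,\ov{f_1(v)}f_2(v)
 \int_{v^\perp}\big\<[\Psi_1^*,\Psi_2(sv+w)]_\pm\big\>\,d^3w .
\end{equation}
For large $\la$ the brackets are bounded in norm, uniformly for $s_1,s_2$ in bounded sets.
\end{thm}
\begin{proof}
We may take $s_1=0$ and $s_2=s$. Put $\la'=\la+s$ and
$C_z=[\Psi_1^*,\Psi_2(z)]_\pm$, an even element of $\A$. The bracket is a double
integral over $v\in\supp f_1$ and $u\in\supp f_2$. Let $b_v$ be the pure boost
taking $e_0$ to $v$, and substitute
\[
 u=\big(1+|\vec w|^2/\la'^2\big)^{1/2}v+w/\la',\qquad
 w=b_v(0,\vec w),\quad \vec w\in\mathbb R^3 .
\]
The bracket becomes
\begin{equation}\label{bracket}
 \frac1{(2\pi)^3}\int d^3w\;J\int d\mu(v)\,\ov{f_1(v)}f_2(u)\,C_{(s+t)v+w}(\la v),
\end{equation}
where $J=(\la/\la')^{3/2}(1+|\vec w|^2/\la'^2)^{-1/2}$ and
$t=(\la'^2+|\vec w|^2)^{1/2}-\la'$.

On the support of the integrand $|\vec w|/\la'$ is bounded, so $0\le t\le\beta|\vec w|$
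with a fixed $\beta<1$. Using Assumption \ref{com} in the rest frame of $v$ we
obtain $\|C_{(s+t)v+w}\|\le c(1+|\vec w|)^{-\kappa}$. This bound is integrable,
and it is uniform in $v$, in large $\la$ and in bounded $s$. The last statement
of the theorem follows.

For fixed $\vec w$ we have $J\to1$, $t\to0$ and $f_2(u)\to f_2(v)$, uniformly in
$v\in\supp f_1$. By dominated convergence \eqref{bracket} differs by $o(1)$ in
norm from
\begin{equation}\label{frozen}
 \frac1{(2\pi)^3}\int d^3w\int d\mu(v)\,\ov{f_1(v)}f_2(v)\,C_{sv+w}(\la v).
\end{equation}
By dominated convergence again, it is enough to treat the inner integral for
fixed $\vec w$. The function $v\mapsto\ov{f_1(v)}f_2(v)C_{sv+w}$ is norm continuous
with compact support. It is therefore a limit, in $L^1(d\mu)$, of finite sums of
terms $\phi(v)C$ with $\phi\in C_c(H_+)$ and $C\in\A$ even. For one such term
$\int\phi(v)C(\la v)\,d\mu(v)=C(\nu_\la)$, where
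\[
 I(\nu_\la)=\iint D(\la(v-v'))\,|\phi(v)\phi(v')|\,d\mu(v)\,d\mu(v')\to0,
\]
because distinct points of $H_+$ are spacelike separated.
Theorem \ref{ergodic}(ii) now replaces $C(\la v)$ by $\<C\>$ in the limit, which
gives \eqref{Gamma}.
\end{proof}

\section{Asymptotic vacuum and a particle}\label{particle}

\begin{ass}\label{scalar}
The means \eqref{mean} are scalars: $\<A\>=\w(A)\mathbf 1$.
\end{ass}
\noindent
This holds whenever $\A''$ is a factor, in particular when $\A$ is irreducible.
By \eqref{mean}, $\w$ is a translation invariant state on the norm closure of
$\A$. Let $(\pi,\Hc_\w,\W)$ be its GNS representation and $P_\w$ the generator of
translations in it.

\begin{pr}\label{vacuum}
(i) The spectrum of $P_\w$ lies in $\clc$, so $\w$ is a vacuum state. We write
$\Ms=(P_\w^2)^{1/2}$.\\
(ii) Let $\Psi_i\in\K$ have transfer in $V_+$, let $f_i\in C_c^\infty(H_+)$, and put
\begin{equation}\label{psi}
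 \psi_i=\Ms^{-3/2}f_i(P_\w/\Ms)\,\pi(\Psi_i)\W .
\end{equation}
Then $\Gamma(s)=(\psi_1,e^{is\Ms}\psi_2)\mathbf 1$.
\end{pr}
\begin{proof}
(i) Each point outside $\clc$ has a neighborhood contained in a half-space
$\{p\cdot n\le-\delta\}$ with $n\in V_+$. Let $\wh\phi\in C_c^\infty$ be supported
there, and let $A\in\A$ be even or odd. By Lemma \ref{energy}(ii),
$\int\|A(\phi)(0,\vec x)\Phi\|^2d^3x<\infty$ for $\Phi\in\Hc_b$. The spatial mean
of the integrand is thus zero, that is $\w(A(\phi)^*A(\phi))=0$. Hence
$\wh\phi(P_\w)\pi(A)\W=0$.

(ii) The stationary phase formula \cite[Appendix A]{he14} reads
\[
 \int f(u)e^{i\rho v\cdot u}d\mu(u)
 =e^{3\pi i/4}(2\pi/\rho)^{3/2}e^{i\rho}\big(f(v)+O(\rho^{-1})\big),
\]
uniformly for $v$ in compact subsets of $H_+$. The spectral support of
$\pi(\Psi_i)\W$ is compact in $V_+$, so
\begin{equation}\label{onvac}
 \pi(\Psi_i[\la,f_i])\W=e^{3\pi i/4}e^{i\la\Ms}\psi_i+O(\la^{-1}),\qquad
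 \pi(\Psi_i[\la,f_i])^*\W=0 .
\end{equation}
The value of $\w$ on \eqref{frozen} is $\Gamma(s)$ for every $\la$. Therefore
$\Gamma(s)$ is the limit of the values of $\w$ on \eqref{bracket}, and
\eqref{onvac} computes this limit.
\end{proof}

\noindent{\bf Remark}\ \ The state $\w$ is the only translation invariant state
$\w'$ on the closure of $\A$ which is a weak$^*$ limit of normal states supported
in one space $E(\Delta)\Hc$. Indeed, for even $C$ one has
$\w'(C)=\w'(C(g_L))\to\w(C)$ by Theorem \ref{ergodic}(i), and both states vanish
on odd elements. This is the uniqueness property of \cite{dy08}, here without a
phase space condition.

\medskip
Fix $m>0$, and let $E_m$ be the spectral projection of $\Ms$ onto $\{m\}$. A
\emph{pair} $(\Psi,f)$ will consist of a field $\Psi\in\K$ with transfer in
$\{p\in V_+\mid p^2\ge m^2/4\}$ and a function $f\in C_c^\infty(H_+)$. It
determines the vector $\psi$ of \eqref{psi} and the operators
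\begin{gather*}
 B_\la=e^{-i(m\la+3\pi/4)}\Psi[\la,f],\\
 B_{\la,T}=\frac1T\int_0^TB_{\la+s}\,ds,\qquad
 B^h_\La=\int h(\xi)B_{\La\xi}\,d\xi .
\end{gather*}
Here $h\in C_c^\infty(0,\infty)$ is real with $\int h=1$. The asymptotic field of
\cite{he14} is the weak limit of $B_\la$ (Assumption 2 there), or the strong limit
of $B^h_\La$ (Assumption 3 there).

Put $k_T=T^{-1}\int_0^Te^{is(\Ms-m)}ds$, so that $k_T\to E_m$ strongly for
$T\to\infty$. Integrating Theorem \ref{main} over $s_1,s_2$ we obtain canonical
relations in the limit:
\begin{equation}\label{ccr}
 \lim_{\la\to\infty}\big\|\big([B^*_{1,\la,T},B_{2,\la,T}]_\pm
 -(k_T\psi_1,k_T\psi_2)\big)E(\Delta)\big\|=0 .
\end{equation}
Lemma \ref{energy}(i), with $n=e_0$ and $\delta=m/2$, then gives
\begin{equation}\label{norms}
\begin{split}
 \limsup_{\la\to\infty}\|B^\sharp_{\la,T}E(\Delta)\|&\le c_\Delta\|k_T\psi\|,\\
 \limsup_{\la\to\infty}\|B^\sharp_{\la}E(\Delta)\|&\le c_\Delta\|\psi\|\le c\,\|f\|_{L^2(d\mu)},
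\end{split}
\end{equation}
where $c_\Delta^2=1+(2/m)\sup_\Delta|p^0|$. The last inequality follows from
\eqref{Gamma}, and is uniform for $f$ supported in a fixed compact set.

\begin{thm}\label{necessary}
Under Assumptions \ref{com} and \ref{scalar},
\[
 \limsup_{\La\to\infty}\|(B^h_\La)^\sharp E(\Delta)\|\le c_\Delta\|h\|_1\,\|E_m\psi\| .
\]
Thus an asymptotic field of mass $m$, in either of the two senses, can be nonzero
only if $m$ is an eigenvalue of the mass operator in the vacuum representation
$\pi$. Conversely, for all $T$ and all unit vectors $\Phi\in\Hc_b$,
\[
 \liminf_{\la\to\infty}\big(\|B_{\la,T}\Phi\|^2+\|B_{\la,T}^*\Phi\|^2\big)\ge\|E_m\psi\|^2 .
\]
\end{thm}
\begin{proof}
Replacing $B_\la$ by $B_{\la,T}$ in the definition of $B^h_\La$ changes the weight
$\La^{-1}h(\la/\La)$ by at most $T\|h'\|_1/\La$ in $L^1$. By \eqref{norms} the
upper limit is therefore at most $c_\Delta\|h\|_1\|k_T\psi\|$. Let $T\to\infty$.
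A weak limit of $B_\la$ is also the weak limit of $B_\La^h$, which gives the
second statement. The last one follows from \eqref{ccr} and
$\|k_T\psi\|\ge\|E_m\psi\|$.
\end{proof}

\noindent{\bf Remark}\ \ The hyperboloid may well be absent from the spectrum of
$P$ in $\Hc$, but it must reappear in $\Hc_\w$. In the model of
\cite[Section 4]{he14} the fields form a free Dirac field acting on one tensor
factor of $\Hc$, and $\w$ is its Fock vacuum.

\medskip
We turn to the algebra of asymptotic fields. We shall use
\cite[Theorem 2(ii)]{he14}: if $f_1,f_2$ have disjoint compact supports, then for
$\la_1/\la_2$ in some neighborhood of $1$
\begin{equation}\label{disj}
 \|[B^\sharp_{1,\la_1},B^\sharp_{2,\la_2}]_\pm\|\le c\,(\la_1\la_2)^{(3-\kappa)/2}.
\end{equation}
Let $\epsilon(\sigma)$ be the sign of a permutation $\sigma$ in the fermionic case,
and $1$ in the bosonic case.

\begin{thm}\label{fock}
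Consider a family of pairs, stable under multiplication of $f$ by smooth
functions. Suppose that for each pair $B^h_\La$ and $(B^h_\La)^*$ converge
strongly on $\Hc_b$ to operators $B^\out$ and $B^{\out*}$ independent of $h$. Add
to the family all translates of its fields, which preserves this hypothesis. Then
the following holds on $\Hc_b$, for arbitrary velocity supports.\\
(i) $[B_1^\out,B_2^\out]_\pm=0$, and $[B_1^{\out*},B_2^\out]_\pm$ commutes with
translations and with all $B^{\out\sharp}$.\\
(ii) Let $\Hc_0\subseteq\Hc_b$ be the joint kernel of all $B^{\out*}$. The vectors
$B_1^\out\cdots B_n^\out\xi$, with $n\ge0$ and $\xi\in\Hc_0$, are total in $\Hc$, and
\[
 (B_1^\out\cdots B_n^\out\xi,B_1'^{\,\out}\cdots B_l'^{\,\out}\xi')
 =\delta_{nl}\sum_\sigma\epsilon(\sigma)
 \Big(\xi,\prod_i[B_i^{\out*},B_{\sigma(i)}'^{\,\out}]_\pm\,\xi'\Big).
\]
(iii) If in addition
$\lim_{T\to\infty}\limsup_{\la\to\infty}\|(B_{\la,T}-B^\out)^\sharp\Phi\|=0$ for
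all pairs and all $\Phi\in\Hc_b$, then
$[B_1^{\out*},B_2^\out]_\pm=(\psi_1,E_m\psi_2)\mathbf 1$.
\end{thm}
\noindent
The hypothesis is Assumption 3 of \cite{he14}, understood to include the adjoints.
The partition argument below goes back to \cite{bu77}.
\begin{proof}
(i) The approximants have fixed compact transfers and are uniformly bounded on
each $E(\Delta)\Hc$, so their products converge strongly. Choosing $h$ supported
near $1$, we see from \eqref{disj} that $[B_1^{\out\sharp},B_2^{\out\sharp}]_\pm=0$
for disjoint supports.

For general $f_1,f_2,f_3$ use a smooth partition of unity on $H_+$ with bounded
overlap and with supports of diameter $O(\varepsilon)$. Each $B_i^\out$ splits
into $O(\varepsilon^{-3})$ pieces. By \eqref{norms} each piece, and its adjoint,
has norm $O(\varepsilon^{3/2})$ on a given space of bounded energy. Expand
\[
 \big[B_3^{\out\sharp},[B_1^{\out\sharp},B_2^{\out\sharp}]_\pm\big]E(\Delta).
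\]
A term vanishes unless the first two supports meet and the third meets one of
them. This leaves $O(\varepsilon^{-3})$ terms, each of norm $O(\varepsilon^{9/2})$.
The double bracket is therefore zero.

For timelike $n$, the proof of Lemma \ref{energy}(i) applies also to operators of
compact transfer which are bounded only on each $E(\Delta)\Hc$. The operator
$X=[B_1^\out,B_2^\out]_\pm$ commutes with $X^*$, and $X^*$ lowers the energy by at
least $m$. So $X=0$.

The operator $Z=[B_1^{\out*},B_2^\out]_\pm$ commutes with all $Z^*(x)$. Thus
$[Z(\phi),Z(\phi)^*]=0$, and the lemma gives $Z(\phi)=0$ whenever $\wh\phi$ is
supported in a small neighborhood of a nonzero point. The matrix elements of
$Z(x)$ are then bounded functions with Fourier transform supported at $0$, so
they are constant.

(ii) The formula follows from (i) by moving the adjoints to the right. The
orthogonal complement of the stated vectors is translation invariant. If it is
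nonzero, it contains a nonzero vector of $\Hc_b$. Each $B^{\out*}$ maps such
vectors into the complement and lowers the energy by at least $m/2$. After
finitely many steps we reach a nonzero vector of the complement which lies in
$\Hc_0$, a contradiction.

(iii) Take matrix elements in \eqref{ccr} and let $T\to\infty$.
\end{proof}

\noindent{\bf Remark}\ \ Parts (i) and (ii) do not need Assumption \ref{scalar}.
They use only \eqref{disj} and the bound by $\|f\|_{L^2}$ in \eqref{norms}, which
follows from Theorem \ref{main} also for operator-valued $\Gamma$.

\section{Haag-Ruelle case}\label{hr}

Suppose now that $\Hc$ contains a translation invariant unit vector $\W$, unique
up to a phase. We restrict all operators to the closure of $\A\W$. The vector
$\<A\>\W$ is invariant, hence equal to $(\W,A\W)\W$. Since $\<A\>$ commutes with
$\A$, Assumption \ref{scalar} holds with $\w=(\W,\cdot\,\W)$, and we identify
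$\Hc_\w$ with $\Hc$.

For a pair $(\Psi,f)$ let $\alpha_j$ be the norm of the component of $\psi$ with
$2^{-j-1}<|\Ms-m|\le2^{-j}$. We call the pair \emph{regular} if
\begin{equation}\label{regular}
 \sum_{j\geq0}\alpha_j<\infty .
\end{equation}
The spectral condition of \cite[Section 5]{he14} implies
$\sum_j(\sum_{i\ge j}\alpha_i^2)^{1/2}<\infty$, and hence \eqref{regular}. For
$\alpha_j\sim j^{-a}$ it requires $a>3/2$, whereas \eqref{regular} requires $a>1$.

\begin{thm}\label{haag}
Let Assumption \ref{com} hold. For regular pairs $(\Psi_i,f_i)$ with mutually
disjoint $\supp f_i$, and for $h$ supported sufficiently near $1$, the strong limit
\[
 \Xi=\lim_{\La\to\infty}\Xi_\La,\qquad \Xi_\La=B^h_{1,\La}\cdots B^h_{n,\La}\W,
\]
exists. Any two such limits, formed from $n$ and $l$ pairs, satisfy
\begin{equation}\label{scalarprod}
 (\Xi,\Xi')=\delta_{nl}\sum_\sigma\epsilon(\sigma)\prod_i(E_m\psi_i,E_m\psi'_{\sigma(i)}).
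\end{equation}
In particular $\Xi$ depends only on the one-particle vectors $E_m\psi_i$.
\end{thm}
\begin{proof}
Existence is shown by Cook's method. Put $g(\xi)=-(\xi h(\xi))'$. Then
$\La\partial_\La B^h_\La=B^g_\La$, and by \eqref{onvac}
\[
 B^g_\La\W=\wh g(\La(\Ms-m))\psi+O(\La^{-1}).
\]
Since $\int g=0$, we have $|\wh g(t)|\le c|t|/(1+t^2)$. The integral of
$\sup\{|\wh g(\La t)|: 2^{-j-1}<|t|\le2^{-j}\}$ with respect to $d\La/\La$ is
therefore bounded uniformly in $j$. Only finitely many shells with $j<0$
contribute, so \eqref{regular} gives $\int_1^\infty\|B^g_\La\W\|\,d\La/\La<\infty$.
Differentiate $\Xi_\La$ and move each differentiated factor to the right. By
\eqref{disj} and \eqref{norms},
\[
 \|\La\partial_\La\Xi_\La\|\le c\sum_i\|B^g_{i,\La}\W\|+c\La^{3-\kappa},
\]
so the limit exists.

For the scalar product we compare long and short averages, as in \cite{dy05}. Put
$\Xi_{\La,T}=B_{1,\La,T}\cdots B_{n,\La,T}\W$. By \eqref{onvac},
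\[
 B^h_{i,\La}\W\to E_m\psi_i,\qquad
 B_{i,\La,T}\W=e^{i\La(\Ms-m)}k_T\psi_i+O(\La^{-1}).
\]
Replace the factors of $\Xi_\La$ one at a time, each time moving the difference to
the right. Then \eqref{disj} and \eqref{norms} give
\[
 \limsup_{\La\to\infty}\|\Xi_\La-\Xi_{\La,T}\|\le c\sum_i\|(k_T-E_m)\psi_i\|,
\]
with $c$ independent of $T$. On the other hand, \eqref{ccr} and
$B_{i,\La,T}^*\W=0$ show that $(\Xi_{\La,T},\Xi'_{\La,T})$ tends, for
$\La\to\infty$, to the right-hand side of \eqref{scalarprod} with $k_T$ in place of
$E_m$. Let $T\to\infty$.
\end{proof}

\section{Conclusions}

The spectrum condition and a spacelike decay with power $\kappa>3$ suffice to make
asymptotic (anti-)commutators central. In a factor representation they are those
of an associated vacuum, and an asymptotic field of sharp mass can be nonzero only
if that vacuum has a particle of this mass. Strongly convergent asymptotic fields
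generate a Fock structure over their joint kernel, and the Haag-Ruelle
construction needs no cluster assumption.

In the absence of a vacuum vector the convergence of the fields themselves remains
a hypothesis. In the Haag-Ruelle case it still rests on the condition
\eqref{regular}. We do not expect the exponent $1/28$ to be optimal.

\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{On small energy-momentum transfer}\label{small}

For a unit $3$-vector $\vec e$ put $\ell=(1,\vec e)$ and $\bar\ell=(1,-\vec e)$, and
let $Y$ be the plane orthogonal to both. Then
\begin{equation}\label{plane}
 \int_Y|y|^jD(s\ell+y)\,d^2y\le c\,(1+|s|)^{1+j/2},\qquad j=0,1,
\end{equation}
and the same holds for $\bar\ell$. Indeed, with $t=(s^2+|y|^2)^{1/2}-|s|$ the
integral equals
$2\pi\int_0^\infty(t^2+2|s|t)^{j/2}(t+|s|)(1+t)^{-\kappa}dt$, and $\kappa>3$.

For a function $a$ on $\mathbb R$ or $b$ on $Y$ we write $a_L(s)=L^{-1}a(s/L)$ and
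$b_L(y)=L^{-2}b(y/L)$.

The plan is to apply Lemma \ref{energy}(i) to an average of $C$ over a null plane.
The lemma costs a factor $L$, while \eqref{plane} bounds the commutator by $c/L$.
In four dimensions these cancel exactly. We gain a further power by displacing one
operator in the commutator along $\bar\ell$, which makes the separation spacelike.
A second use of the lemma shows that the displacement changes little on average.

\begin{proof}[Proof of Proposition \ref{shell}]
\emph{Step 1: reductions.} It suffices to treat large $L$. Taking real and
imaginary parts, we assume $C=C^*$. By a partition of unity we may assume that, for
some $\ell$, the function $p\cdot\ell$ has a fixed sign on $\supp\wh g$. We have
$C(g_L)E(\Delta)=E(\Delta')C(g_L)E(\Delta)$ with a bounded $\Delta'$ independent of
$L\ge1$. Hence $\|C(g_L)E(\Delta)\|\le\|C(\ov g_L)E(\Delta')\|$, which allows us to
reverse the sign. So let $p\cdot\ell\le-3\gamma<0$ on $\supp\wh g$.

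\emph{Step 2: the null plane average.} Choose Schwartz functions $a,\eta$ on
$\mathbb R$ and $b$ on $Y$ as follows:
\begin{itemize}
\item $\supp\wh a\subset(-\infty,-2\gamma]$, and $\wh a(p\cdot\ell)=1$ for $p\in\supp\wh g$;
\item $b$ is real, and $\wh b=1$ on the projection of $\supp\wh g$ to $Y$;
\item $\eta$ is real and even, $\supp\wh\eta\subset[-\gamma,\gamma]$, and
$\wh\eta=1$ on $[-\gamma/2,\gamma/2]$.
\end{itemize}
Define
\[
 C_r=\int\eta_r(u)\,C(u\bar\ell)\,du,\qquad
 Q=\int a_L(s)\,b_L(y)\,C_1(s\ell+y)\,ds\,d^2y .
\]
The operators $C_r$ are self-adjoint, and $C_1$ satisfies \eqref{class} by
\eqref{shift}. For large $L$ the Fourier transform of the function smearing $C$ in
$Q$ equals $1$ on $\supp\wh{g_L}$. Thus $C(g_L)=Q(g_L)$, and
\[
 \|C(g_L)E(\Delta)\|\le\|g\|_1\|QE(\Delta)\|.
\]
Put $n=\ell+\bar\ell/L$. On the transfer of $Q$ we have $p\cdot n\le-\gamma/L$. With
$\En=2\sup_\Delta|p^0|$ and $\Pi=E(\{p\cdot n\le\En\})$ we have $E(\Delta)\le\Pi$.
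By Lemma \ref{energy}(i) the proposition follows once we show that
\begin{equation}\label{goal}
 |(\Phi,[Q,Q^*]\Phi)|\le c\,L^{-15/14}
\end{equation}
for all unit vectors $\Phi\in\Pi\Hc$. Since $P\cdot\ell\ge0$, these vectors have
spectral support in $\{p\cdot\bar\ell\le\En L\}$.

\emph{Step 3: frequencies along $\bar\ell$.} We use a dyadic splitting, as in
\cite{he14b}. Let $\wh\theta(t)=\wh\eta(t)-\wh\eta(2t)$ for $t<0$, and
$\wh\theta(t)=0$ otherwise. This function is smooth and supported in
$[-\gamma,-\gamma/4]$. Put $A_r=\int\theta_r(u)C(u\bar\ell)\,du$. For $N$ a power of $2$,
\begin{equation}\label{split}
 C_1=C_N+\sum_{r=1,2,4,\ldots,N/2}(A_r+A_r^*),\qquad
 \|C_N-C_N(u\bar\ell)\|\le c|u|/N .
\end{equation}
From \eqref{plane} with $j=0$ we get, for $r\ge1$,
\begin{equation}\label{Acom}
 \int_Y\|[A_r,A_r^*(y)]\|\,d^2y\le c\,r .
\end{equation}
The transfer of $A_r$ lies in $\{p\cdot\bar\ell\le-\gamma/(4r)\}$. Lemma
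\ref{energy}(ii), for the direction $\bar\ell$ and the vector $U(-z)\Phi$, gives
$\int_Y\|A_r(z+y)\Phi\|^2d^2y\le cLr^2$ for every $z\in M$. As $\|b_L\|_2=c/L$,
\begin{equation}\label{Aav}
 \int_Y|b_L(y)|\,\|A_r(z+y)\Phi\|\,d^2y\le c\,rL^{-1/2}.
\end{equation}

\emph{Step 4: distant pairs.} Choose
\[
 R=L^{4/7},\quad \rho=R^2/L^2=L^{-6/7},\quad \tau=L^{1/14},\quad
 L^{2/7}\le N<2L^{2/7}.
\]
The expectation in \eqref{goal} is the integral of
\[
 a_L(s)\ov{a_L(s')}\,b_L(y)b_L(y')\,
 \big(\Phi,[C_1(s\ell+y),C_1(s'\ell+y')]\Phi\big).
\]
By \eqref{plane} with $j=1$, the region $|y-y'|>R$ contributes at most
\[
 cL^{-2}R^{-1}\iint|a_L(s)a_L(s')|\,(1+|s-s'|)^{3/2}ds\,ds'
 \le cL^{-1/2}R^{-1}=cL^{-15/14}.
\]

\emph{Step 5: close pairs.} For a bounded operator $X$ put
\[
 X^y=\int_{|y'-y|\le R}b_L(y')X(y')\,d^2y',
\]
so that $\|X^y\|\le c\rho\|X\|$ and $(X^*)^y=(X^y)^*$. It remains to estimate
\[
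 \int a_L(s)\ov{a_L(s')}\,b_L(y)\,
 \big(\Phi,[C_1(s\ell+y),C_1^y(z)]\Phi\big)\,ds\,ds'\,d^2y,\qquad z=s'\ell .
\]
Put $u=\tau\sgn(s-s')$ and $z'=z+u\bar\ell$. By \eqref{split},
\begin{multline*}
 C_1^y(z)=C_1^y(z')+\big(C_N^y(z)-C_N^y(z')\big)\\
 +\sum_r\big((A_r+A_r^*)^y(z)-(A_r+A_r^*)^y(z')\big).
\end{multline*}
We treat the three terms in turn.

In the first term the two operators are separated by
$x=(s-s')\ell-u\bar\ell+y-y'$. By the choice of the sign of $u$,
\[
 |\vec x|-|x^0|\ge|s-s'+u|-|s-s'-u|=2\min\{|s-s'|,\tau\}.
\]
The commutator is thus at most $c\rho\big((1+|s-s'|)^{-3}+\tau^{-3}\big)$ in norm,
and the contribution is at most $c\rho(L^{-1}+\tau^{-3})$.

The second term contributes at most $c\rho\tau/N$, by \eqref{split}.

For the third term let $Z_y$ denote $A_r^y(z)$ or $A_r^y(z')$. The corresponding
expectation is at most
\[
 2\|C_1\|\big(\|Z_y\Phi\|+\|Z_y^*\Phi\|\big)
 \le c\big(\|Z_y\Phi\|+\|[Z_y,Z_y^*]\|^{1/2}\big).
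\]
From \eqref{Acom} we obtain $\|[Z_y,Z_y^*]\|\le c\rho L^{-2}r$, so its square root is
at most $c\rho\,r^{1/2}/R\le c\rho\,rL^{-1/2}$. Exchanging the integrations over $y$
and $y'$ and using \eqref{Aav}, we find
\[
 \int_Y|b_L(y)|\,\|Z_y\Phi\|\,d^2y\le c\rho\,rL^{-1/2},
\]
uniformly in $s,s'$. The sum over $r$ contributes at most $c\rho NL^{-1/2}$.

Altogether the close pairs give at most
\[
 c\rho\big(L^{-1}+\tau^{-3}+\tau/N+NL^{-1/2}\big)\le c\,L^{-6/7}L^{-3/14}=c\,L^{-15/14}.
\]
This proves \eqref{goal}.
\end{proof}

\section{Decay of correlations of commutators -- nonlocal case}\label{deccom}

We work in the setting of Section \ref{hr}, and $E_\W^\perp$ is the projection onto
the orthogonal complement of $\W$. The following estimate is of the type found for
local operators by Araki, Hepp and Ruelle \cite{ar62}. It gives Assumption 4 of
\cite{he14} for fields in $\K$, with $M=\kappa$, $\varepsilon=\kappa/(\kappa+1)$ and
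$c_3=0$ in the notation used there.

\begin{pr}
Let $\Psi_1,\ldots,\Psi_4\in\K$, $d\ge1$ and $|y_1|,|y_2|\le d$. Put
\[
 X_1=[\Psi_1(y_1/2),\Psi_2(-y_1/2)]_\pm,\qquad
 X_2=[\Psi_3(y_2/2),\Psi_4(-y_2/2)]_\pm .
\]
Then, with $c$ independent of $d$, $y_1$, $y_2$ and $x$,
\[
 |(\W,X_1E_\W^\perp U(x)X_2\W)|\le c\,d^\kappa D(x)^{1/(\kappa+1)}.
\]
\end{pr}
\begin{proof}
By \eqref{shift}, $\|[X_i^\sharp,X_j^\sharp(x)]\|\le cd^\kappa D(x)$. The transfers
of the $X_i^\sharp$ lie in a fixed set $|p^0|\le K$, with $K\geq1$. Let $X$ be one of these
operators.

Choose Schwartz functions $a,b$ such that $\wh a$ is supported in $(0,\infty)$,
$\wh a=1$ on $[1/2,2]$, and $\wh b=1$ on the unit disc. Put
$Q=\int a_L(s)b_L(y)X(s\ell+y)\,ds\,d^2y$. Then $Q^*\W=0$, so by \eqref{plane}
\[
 \|Q\W\|^2=(\W,[Q^*,Q]\W)\le cd^\kappa/L,\qquad L\geq1 .
\]
If $p\in\clc$ and $1/2\le Lp^0\le1$, then one of $Lp\cdot\ell$ and $Lp\cdot\bar\ell$
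lies in $[1/2,2]$, and the component of $Lp$ in $Y$ lies in the unit disc. Using
both $\ell$ and $\bar\ell$, and summing over dyadic shells, we get
\begin{equation}\label{low}
 \|E(\{0<p^0\le\delta\})X\W\|^2\le cd^\kappa\delta,\qquad 0<\delta\le1 .
\end{equation}

Summing dyadic dilates of one Schwartz function, we obtain a function $\vartheta$
such that $0\le\wh\vartheta\le1$, $\supp\wh\vartheta\subset(0,\infty)$,
$\wh\vartheta=1$ on $[\delta,K]$, and
$\int|\vartheta(t)|(1+2|t|)^\kappa dt\le c\delta^{-\kappa}$. Positivity of energy gives
\[
 (\W,X_1\wh\vartheta(P^0)U(x)X_2\W)=\int\vartheta(t)\,(\W,[X_1,X_2(x+te_0)]\W)\,dt .
\]
By \eqref{shift} this is at most $cd^\kappa\delta^{-\kappa}D(x)$ in modulus. The
remaining part, with $E_\W^\perp-\wh\vartheta(P^0)$, involves only energies in
$(0,\delta]$, and is at most $cd^\kappa\delta$ by \eqref{low}. Choose
$\delta=D(x)^{1/(\kappa+1)}$.
\end{proof}

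\end{document}
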